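\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\hu}{\overline H}
\newcommand{\hd}{\underline H}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bv}{\mathbf v}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}
\title[Delay Reductions of the Toda Equation]{Direct Delay Reductions of the Toda Equation for an Arbitrary Ansatz of Finite Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the direct reductions of the Toda equation to systems of delay-differential equations. The ansatz may be any analytic function of $m$ unknowns and of a bounded number of their shifts and derivatives, with arbitrary dependence on the lattice site. Every such reduction is a finite Darboux transform of a reduction by a point symmetry. An increasing map occurs as the delay if and only if one of its first $\lfloor m/2\rfloor$ iterates is affine. If the ansatz contains no shifts or derivatives, no Darboux transformation is needed, and for $m=2$ we recover Joshi's list. In general that list is incomplete, even for reduced equations of second order, as we show by an explicit non-classical reduction.
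\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the Toda equation
\begin{equation}\label{toda uv}
u_t=u\,(\overline v-v),\qquad v_t=2\,(u^2-\underline u^2),
\end{equation}
for $u=u_n(t)$ and $v=v_n(t)$, $n\in\Z$. Upper and lower bars denote the shifts $n\mapsto n\pm1$. In the variables $a_n=4u_{n-1}^2$, $b_n=2v_n$ it reads
\begin{equation}\label{toda}
\dot a_n=a_n(b_n-b_{n-1}),\qquad \dot b_n=a_{n+1}-a_n .
\end{equation}
A delay reduction expresses these quantities through functions of one variable $\eta=\eta(n,t)$, which satisfy equations containing both derivatives and shifts in $\eta$. Joshi \cite{j} classified the reductions in which $u$ is affine in one unknown $H(\eta)$ and $v$ is affine in another unknown $G(\eta)$. They lead to the Painlev\'e-type system
\begin{equation}\label{joshi}
H_\eta-c_0H=H(\overline G-G),\qquad G_\eta-c_0G+p_0=2(H^2-\hd^2).
\end{equation}
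She also argued, by requiring certain non-linear terms to survive, that a non-linear dependence on $H(\eta)$ and $G(\eta)$ gives nothing more.

Here we allow any number of unknowns, we allow their shifts and derivatives in the ansatz, and we do not prescribe which terms survive. New reductions appear, and we determine the structure of all of them.

\subsection{Background}
Delay equations of Painlev\'e type were obtained by symmetry reduction by Quispel, Capel and Sahadevan \cite{qcs}. The symmetry reductions of the Toda equation are reviewed by Levi and Winternitz \cite{lw}. Joshi and Spicer \cite{js} extended the calculation of \cite{j} to the Toda hierarchy, with the same ansatz. Further delay equations of Toda type are constructed in \cite{tntm,mnm}.

The direct method is due to Clarkson and Kruskal \cite{ck}. For partial differential equations it is equivalent to reduction by conditional symmetries \cite{ztp}. Joshi and Spicer point out that no such relation was known for differential-difference equations. Our result supplies a relation between direct reductions and symmetries for Equation (\ref{toda}).

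Several of our tools are classical. The Darboux transformation of the Toda equation goes back to \cite{km,wt}, and its Lax pair and Weyl functions are treated in \cite{teschl}. The comparison of linearized equations by formal difference operators is modelled on the formal symmetry method \cite{y}. The factorization of Darboux matrices parallels Zhedanov's treatment of rational spectral transformations \cite{z}. For partial differential equations, reductions that place a soliton on a non-trivial background are known from the study of non-local symmetries; see \cite{lxyl} and its references.

\subsection{Direct Method}
Let $\varphi$ be an increasing analytic diffeomorphism of an open interval $I$, with iterates $\varphi^n$, and put $\eta(n,t)=\varphi^n(t)$. This is a normalization. If the maps $\eta(n,\cdot)$ are analytic diffeomorphisms of $I$ onto a common interval, and $\overline\eta$ is an increasing function of $\eta$, then composition with the inverse of $\eta(0,\cdot)$ gives this form.

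The reduced system has $m$ unknowns $W=(W^1,\dots,W^m)$ and the form
\begin{equation}\label{reduced}
W_\eta=K\bigl(\eta,W(\varphi^{-k}(\eta)),\dots,W(\varphi^{k}(\eta))\bigr).
\end{equation}
Writing $W_n=W(\varphi^n(t))$, we take the ansatz
\begin{equation}\label{ansatz}
a_n=a(n,t,W_{n-k},\dots,W_{n+k}),\qquad b_n=b(n,t,W_{n-k},\dots,W_{n+k}).
\end{equation}
The dependence on $n$ is arbitrary. Derivatives of $W$ in the ansatz can be eliminated by (\ref{reduced}), and equations of higher order are included by increasing $m$. As usual in the direct method, (\ref{toda}) must become an identity after substitution of (\ref{ansatz}) and use of (\ref{reduced}).

To make this precise, fix a connected open set $O\subset\mathbb R^m$ and regard the $W_n\in O$ as independent variables. Let $F_{[i,j]}$ be the field of quotients of complex-valued real-analytic functions of $(t,W_i,\dots,W_j)\in I\times O^{j-i+1}$, and let $F$ be the union of these fields. We assume $K\in F^m$. A sequence $(f_n)$ is \emph{local}, of \emph{range} $k$, if $f_n\in F_{[n-k,n+k]}$ for all $n$. Evaluation at time $\varphi(t)$ and the total time derivative act on $F$ as
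\[
\sigma:\ t\mapsto\varphi(t),\ W_n\mapsto W_{n+1},\qquad
D=\frac{\partial}{\partial t}+\sum_{n}(\varphi^n)'(t)\,\sigma^n(K)\cdot\frac{\partial}{\partial W_n}.
\]
They satisfy $D\sigma=\varphi'\,\sigma D$.

\begin{definition}\label{def:red}
A \emph{reduction} of the Toda equation to (\ref{reduced}) is a pair $x=(a_n,b_n)$ of local sequences, not all of whose terms are functions of $t$ alone, such that $a_n\ne0$ in $F$ and
\begin{equation}\label{toda D}
Da_n=a_n(b_n-b_{n-1}),\qquad Db_n=a_{n+1}-a_n\qquad(n\in\Z).
\end{equation}
It is \emph{pointwise} if $a_{n+1},b_n\in F_{[n,n]}$, that is, if $u_n$ and $v_n$ depend only on $n$, $t$ and $W(\eta)$.
\end{definition}

There are two natural operations on reductions. The first comes from the point symmetries of (\ref{toda}). If $\varphi^N(t)=qt+h$ and $p\in\C$, put
\begin{equation}\label{g}
(gx)_n=\bigl(q^2\sigma^N(a_{n-N}),\ q\,\sigma^N(b_{n-N})+p\bigr).
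\end{equation}
If $gx=x$, then every solution of (\ref{toda}) produced by $x$ satisfies
\begin{equation}\label{inv}
a_{n+N}(t)=q^2a_n(qt+h),\qquad b_{n+N}(t)=q\,b_n(qt+h)+p .
\end{equation}
The map $g^2$ has the same form, with parameters $2N$, $q^2$, $(q+1)h$, $(q+1)p$. The second operation is the following.

\begin{definition}\label{def:darboux}
Let $\kappa\in\C$. We call $x'$ a \emph{Darboux transform} of the reduction $x$ at $\kappa$ if there are local sequences $(f_{2n})$, $(f_{2n+1})$ such that
\begin{subequations}\label{darboux}
\begin{gather}
Df_l=f_l\,(f_{l+1}-f_{l-1}),\label{volterra}\\
a_n=f_{2n-1}f_{2n},\qquad b_n=\kappa+f_{2n}+f_{2n+1},\label{miura1}\\
a'_n=f_{2n}f_{2n+1},\qquad b'_n=\kappa+f_{2n+1}+f_{2n+2}.\label{miura2}
\end{gather}
\end{subequations}
\end{definition}

Then $x'$ is again a reduction. Indeed, (\ref{toda D}) follows from (\ref{volterra}). If $x'$ depended on $t$ alone, then by (\ref{miura2}) all the $f_l$ would depend on the same variables $W_n$, hence by locality on none, and $x$ would depend on $t$ alone. Replacing $f_l$ by $f_{l+1}$ shows that $(x_{n+1})$ is a Darboux transform of $x'$. So Darboux transformations can be reversed, up to a shift in $n$.

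\subsection{Outline of Results}
The main result is Proposition \ref{main}, stated in Section 2. Section 3 establishes properties of the Lax pair and of the linearized equation. In Section 4 we use them to show that two of any $\lfloor m/2\rfloor+1$ reductions have equivalent Lax pairs. Section 5 factorizes this equivalence and completes the proof. Section 6 gives reductions that do not come from point symmetries, and Section 7 contains concluding remarks.

\section{Direct Reductions of the Toda Equation}

\begin{proposition}\label{main}
Let $x$ be a reduction to a system (\ref{reduced}) with $m$ unknowns. Then there are an integer $N$ with $1\le N\le m/2$ and constants $q>0$, $h\in\mathbb R$, $p\in\C$ with the following properties, where $g$ is given by (\ref{g}).
\begin{enumerate}
\item $\varphi^N(t)=qt+h$.
\item The reduction $x$ is obtained by finitely many Darboux transformations from a reduction $\hat x$ with $g^2\hat x=\hat x$. Each of them has a parameter $\kappa$ with $q\kappa+p=\kappa$.
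\item If $x$ is pointwise, or if $q=1$ and $p\neq0$, then $gx=x$.
\end{enumerate}
Conversely, if $\varphi^N(t)=qt+h$ with $1\le N\le m/2$, then for every $p$ there is a system (\ref{reduced}) with $m$ unknowns and a pointwise reduction to it with $gx=x$.
\end{proposition}

The proof is given in Section 5.

\begin{remark}
By (\ref{inv}), an invariant solution is determined by $2N$ functions. They satisfy the Toda equations at $N$ consecutive sites, closed by the conditions (\ref{inv}). For $N=1$, and up to the signs of the $u_n$, there are three cases.
\begin{itemize}
\item If $q=1$ and $h\ne0$, then $u=H(\eta)$ and $v=p_0t+G(\eta)$, with $\eta=t+nh$ and $p_0=-p/(2h)$. This gives (\ref{joshi}) with $c_0=0$.
\item If $q\ne1$, translate $t$ and $v$ so that $h=p=0$. On either half-line, $u=H(\eta)/t$ and $v=G(\eta)/t$, with the new variable $\eta=\log|t|+n\log q$. This gives (\ref{joshi}) with $c_0=1$, $p_0=0$.
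\item If $q=1$ and $h=0$, there is no delay.
\end{itemize}
Thus, for analytic data, the classification of \cite{j} is the pointwise case with $m=2$.
\end{remark}

\begin{remark}
In \cite{j} the increments $h_n=\overline\eta-\eta$ may vary with $n$. If $t$ ranges over its maximal interval, this gives no further solutions. Indeed, (\ref{joshi}) then holds on $\mathbb R$ with each delay $h_n$. For analytic $H\not\equiv0$, it follows that $G$ and $H^2$ have the periods $h_n-h_0$. So the constant delay $h_0$ produces the same $a_n$ and $b_n$.
\end{remark}

\begin{remark}
The bound on $N$ is sharp. Conjugate $t\mapsto t+1/N$ by the map $t\mapsto t+\frac1{10}\sin2\pi t$. The resulting $\varphi$ has $\varphi^N(t)=t+1$, and no earlier iterate is affine. It is therefore the delay of a reduction with $2N$ unknowns, and of none with fewer.
\end{remark}

\section{Linearization and Lax Pair}

From now on the system (\ref{reduced}) is fixed. Let $c\ne0$ be a function of $t$ in $F$. A reduction \emph{of speed $c$} is defined as in Definition \ref{def:red}, with the right sides of (\ref{toda D}) multiplied by $c$. In this section and the next, reductions may have any speed. The invertible operations
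\[
(\tau x)_n=\sigma(x_{n-1}),\qquad x^{q,p}=(q^2a_n,\,qb_n+p)\quad(q\ne0)
\]
preserve the range and change the speed to $\varphi'\sigma(c)$ and $c/q$ respectively. Note that $gx=(\tau^Nx)^{q,p}$.

Let $d$ be the differential in the variables $W_n^\alpha$, with $t$ fixed. Let $\Omega$ be the space of possibly infinite sums $\sum f_{n\alpha}\,dW_n^\alpha$, $f_{n\alpha}\in F$. Since $DW_n$ is local, $D$ acts on $\Omega$ and commutes with $d$. The symbol $\partial$ denotes one of the derivations $\partial/\partial W_n^\alpha$, and $\xi$ denotes a finite $F$-linear combination of them.

For a reduction $x$ put $\omega_{2n-1}=da_n/a_n$ and $\omega_{2n}=db_n$. These forms satisfy the linearized equation
\begin{equation}\label{lin}
D\omega_{2n-1}=c\,(\omega_{2n}-\omega_{2n-2}),\qquad
D\omega_{2n}=c\,(a_{n+1}\omega_{2n+1}-a_n\omega_{2n-1}).
\end{equation}
We write it as $D\omega=A\omega$. The matrix $A$ is tridiagonal, and $A_{l,l\pm1}\neq0$ for all $l$.

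A \emph{relation} among reductions $x^1,\dots,x^e$ is an array $(\rho^j_l)$ in $F$, possibly of infinite support, with $\sum_{j,l}\rho_l^j\omega_l^j=0$. By locality the sum is defined in $\Omega$. The largest and smallest $l$ in the support, when they exist, are the \emph{upper} and \emph{lower ends} of the array.

\begin{lemma}\label{lem:rel}
Call the family $x^1,\dots,x^e$ dependent if it has a non-zero relation of finite support, and independent otherwise.
\begin{enumerate}
\item[(a)] If the family is dependent, there is an index $j$ such that every $\omega^j_l$ is a finite linear combination of the $\omega^j_{l'}$ with $l'<l$ and the $\omega^i_{l'}$ with $i\ne j$, $l'\le l$.
\item[(b)] If it is independent, its relations form a finite-dimensional space, and no non-zero relation has support bounded above.
\item[(c)] A single reduction is independent. In particular $\omega_l\ne0$ for all $l$.
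\item[(d)] If $2e>m$, the family is dependent.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two observations. First, applying $D$ and (\ref{lin}) to a relation gives a relation. Each end moves outwards by exactly one, and the same indices $j$ occur there. Second, truncate a relation to $l\le l_0$. The sum of the truncated array is minus the sum of the rest. By locality it involves only those $dW_n^\alpha$ with $n$ within a fixed distance of $l_0/2$. It therefore lies in a space that depends only on $l_0$ and has dimension at most a constant $C$.

(a) Let $\rho\ne0$ be a finite relation and fix $l_0$. For large $i$, the truncations of $D^i\rho$ to $l\le l_0$ have distinct lower ends, so they are linearly independent. Their sums lie in a finite-dimensional space. Hence there is a non-zero finite relation supported in $l\le l_0$. Thus there are finite relations whose upper ends tend to $-\infty$, and some $j$ occurs at the upper end of infinitely many of them. Applying powers of $D$ gives a finite relation with any prescribed upper end at which $j$ occurs.

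(b) On a finite-dimensional space of relations, truncation to a large interval $[-L,L]$ is injective. By independence, the truncated array is determined by its sum, which lies in a space of dimension at most $2C$. So the space of all relations has dimension at most $2C$. A non-zero relation bounded above would generate an infinite-dimensional space under $D$.

(c) Otherwise, iteration of (a) expresses $\omega_l$ through the $\omega_{l'}$ with $l'<l-L$, for any $L$. By locality $\omega_l=0$ for all $l$, contrary to Definition \ref{def:red}.

(d) The $2eL$ forms $\omega^j_l$, $1\le l\le2L$, lie in a space of dimension $mL+O(1)$.
\end{proof}

A reduction satisfies $DT_n=c\,(U_{n+1}T_n-T_nU_n)$, with the Lax pair
\[
T_n=\begin{pmatrix}\lambda-b_n&-a_n\\1&0\end{pmatrix},\qquad
U_n=\begin{pmatrix}0&-a_n\\1&b_{n-1}-\lambda\end{pmatrix}.
\]
The associated Riccati equations are
\begin{subequations}\label{ric}
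\begin{align}
z_{n+1}&=\lambda-b_n-a_n/z_n,\label{ric n}\\
Dz_n&=c\,\bigl((\lambda-b_{n-1})z_n-z_n^2-a_n\bigr).\label{ric t}
\end{align}
\end{subequations}
We work in $F((\lambda^{-1}))$, where degree means the highest power of $\lambda$. Iterating (\ref{ric n}) to the left or to the right gives, as continued fractions, its unique solutions of the forms
\[
r_n=\lambda+O(1),\qquad s_n=O(\lambda^{-1}).
\]
Here $s_n=a_n/(\lambda-b_n-s_{n+1})$ has degree $-1$. The series $r_n$ involves only the $x_j$ with $j<n$, and $s_n$ only those with $j\ge n$. Each coefficient of either series is a local sequence.

Both series satisfy (\ref{ric t}). Indeed, the difference of the two sides is multiplied by $a_n/z_n^2$ when $n$ increases by one. If it were non-zero, its degree would be unbounded above, whereas it is at most $2$.

The traceless matrix
\[
R_n=\frac1{r_n-s_n}\begin{pmatrix}r_n+s_n&-2r_ns_n\\2&-r_n-s_n\end{pmatrix}
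\]
has eigenvectors $(r_n,1)^T$ and $(s_n,1)^T$, with eigenvalues $1$ and $-1$. Hence $R_{n+1}=T_nR_nT_n^{-1}$. Let $\mathcal K$ be the union of the fields $F_{[-L,L]}((\lambda^{-1}))$. It contains $F(\lambda)$ and $\C((\lambda^{-1}))$.

\begin{lemma}\label{lem:trans}
The series $r_n$ depends on variables $W_i$ with $i$ arbitrarily large and negative, and $s_n$ on variables $W_i$ with $i$ arbitrarily large and positive. They are algebraically independent over $\mathcal K$. Consequently:
\begin{enumerate}
\item[(a)] a matrix over $F(\lambda)$ with eigenvector $(r_n,1)^T$ or $(s_n,1)^T$ is scalar;
\item[(b)] no non-zero homogeneous polynomial on $\sltwo$ with coefficients in $\mathcal K$ vanishes at $R_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\partial r_n=0$, the expansion of (\ref{ric n}) shows that $\partial$ kills $b_{n-1}$, $a_{n-1}$ and $r_{n-1}$, and so all $x_j$ with $j<n$. Since $db_j\ne0$ for all $j$, the first claim follows for $r_n$. The proof for $s_n$ is the same.

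Suppose $f(r_n,s_n)=0$, with $f$ a non-constant polynomial over $\mathcal K$ of least degree. A suitable $\partial$ far to the left kills $s_n$ and the coefficients of $f$, but not $r_n$. So the derivative of $f$ in its first argument vanishes at $(r_n,s_n)$, and by minimality it is zero. The same holds for the second argument, a contradiction. This gives (a) at once. Part (b) holds because $r_0+s_0$ and $r_0s_0$ are algebraically independent.
\end{proof}

The generating series of the variations of the conserved quantities is
\[
\theta(\lambda)=\sum_{n\in\Z}d\log\frac{r_n^2}{a_n}=\sum_{j\ge0}\theta_j\lambda^{-j},\qquad\theta_j\in\Omega .
\]
Define $P_n\in GL_2(F[\lambda])$ by $P_0=1$, $P_{n+1}=T_nP_n$. Let $\Gamma(\xi)\in\sltwo(F[\lambda])$ be the traceless part of the finite sum $\sum_nP_n^{-1}T_n^{-1}\xi(T_n)P_n$. In terms of the matrix units $E_{ij}$,
\begin{equation}\label{Gamma}
\Gamma(\xi)=\sum_l\langle\omega_l,\xi\rangle\,\Gamma_l,\quad
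\Gamma_{2n}=a_n^{-1}P_n^{-1}E_{21}P_n,\quad \Gamma_{2n-1}=P_n^{-1}E_{22}P_n-\tfrac12 .
\end{equation}

\begin{lemma}\label{lem:Gamma}
For every reduction the following hold.
\begin{enumerate}
\item[(a)] $\langle\theta,\xi\rangle=\tr\bigl(R_0\Gamma(\xi)\bigr)$.
\item[(b)] The matrices $\Gamma(\xi)$ span $\sltwo(F(\lambda))$ over $F(\lambda)$.
\item[(c)] The polynomials $\tr\bigl(\Gamma(\xi)\Gamma(\xi')\bigr)$ generate the field $F(\lambda)$ over $F$.
\item[(d)] $\theta_j\ne0$ for some $j\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\bv_n=(1,1/r_n)^T$ and define the row $\bv_n^*$ by $\bv_n\bv_n^*=(1+R_n)/2$. Then
\[
\bv_n^*\bv_n=1,\qquad T_n\bv_n=r_{n+1}\bv_{n+1},\qquad \bv_n^*T_n^{-1}=\bv_{n+1}^*/r_{n+1}.
\]
Apply $\xi$ to the second identity and multiply by the third:
\[
\bv_n^*T_n^{-1}\xi(T_n)\bv_n=\xi\log r_{n+1}+\bv_{n+1}^*\,\xi\bv_{n+1}-\bv_n^*\,\xi\bv_n .
\]
Each coefficient of $\bv_n^*\,\xi\bv_n$ vanishes for large $|n|$. Summing over $n$, and using $\tr(T_n^{-1}\xi T_n)=\xi\log a_n$, we get (a).

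(b) Otherwise there is a non-zero $X\in\sltwo(F[\lambda])$ with $\sum_l\tr(X\Gamma_l)\,\omega_l=0$. The coefficient of each power of $\lambda$ here is a relation. By Lemma \ref{lem:rel}(b),(c), a relation is determined by its entries in a fixed finite interval. Hence the degrees of the $\tr(X\Gamma_l)$ are bounded. The entries of $X_n=P_nXP_n^{-1}$ are given by
\[
(X_n)_{12}=a_n\tr(X\Gamma_{2n}),\quad (X_n)_{22}=\tr(X\Gamma_{2n-1}),\quad (X_{n+1})_{21}=-\tr(X\Gamma_{2n}),
\]
so they too have bounded degree. But $\det(X_n\bv_n,\bv_n)$ is multiplied by $a_n/r_{n+1}^2$ when $n$ increases by one. It must therefore vanish, which contradicts Lemma \ref{lem:trans}(a).

(c) Let $l=2n+1-j$ and $l'=2n'+1-j'$, with $j,j'\in\{1,2\}$ and $l'-l\ge4$. Then $n'-n\ge2$, and the $(i,i')$ entry of $Q=T_{n'-1}\cdots T_n$ has degree exactly $n'-n+2-i-i'$. Up to a non-zero factor in $F$ and an additive constant, $\tr(\Gamma_l\Gamma_{l'})$ equals $(Q^{-1})_{j2}\,Q_{j'2}$. Its degree is therefore $l'-l-2$.

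Fix $\xi$ such that the sequence $\langle\omega_l,\xi\rangle$ is non-zero, with ends $l_1\le l_2$. The sequences $\langle\omega_l,\xi'\rangle$ form a subspace of the finitely supported sequences. It has finite codimension, since its annihilator is the space of relations. So for every sufficiently large $l'$ it contains a sequence supported in $[l_2+4,l']$ with upper end $l'$. For the corresponding $\xi'$, the polynomial $\tr(\Gamma(\xi)\Gamma(\xi'))$ has degree $l'-l_1-2$. Two polynomials of consecutive positive degrees generate $F(\lambda)$, because the degree of $F(\lambda)$ over the field they generate divides both.

(d) Take $\xi$ with $\Gamma(\xi)\neq0$ and suppose that $\langle\theta,\xi\rangle=f\in F$. By (a), the quadratic form $(\tr X\Gamma(\xi))^2+f^2\det X$ on $\sltwo$ vanishes at $X=R_0$. By Lemma \ref{lem:trans}(b) it is zero. This is impossible, since its first term has rank $1$ and its second has rank $0$ or $3$.
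\end{proof}

\section{Comparison of Reductions}

Let $\mathcal A$ be the algebra of $\Z\times\Z$ matrices $X$ over $F$ such that $X_{ll'}=0$ whenever $l'-l$ is large enough. The largest $l'-l$ with $X_{ll'}\ne0$ is the \emph{order} of $X$. We also use matrices of this shape with entries in $\Omega$. Such a matrix \emph{vanishes at $+\infty$} if, along each diagonal, the coefficient of each $dW_n^\alpha$ is zero for all sufficiently large $l$. Vanishing at $-\infty$ is defined in the same way. Both properties are preserved under multiplication by elements of $\mathcal A$.

Let $x$ and $\tilde x$ be reductions; a tilde marks the objects belonging to $\tilde x$. An \emph{intertwiner} from $x$ to $\tilde x$ is a non-zero $Y\in\mathcal A$ such that $dY$ vanishes at both $\pm\infty$ and
\begin{equation}\label{inter}
DY=\tilde AY-YA .
\end{equation}
If a solution of (\ref{inter}), with entries in $F$ or in $\Omega$, has order $j$, then
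\begin{equation}\label{top}
\tilde A_{l,l+1}\,Y_{l+1,l+j+1}=Y_{l,l+j}\,A_{l+j,l+j+1}.
\end{equation}
So the entries of its top diagonal are non-zero multiples of each other. This has two consequences. Intertwiners are invertible in $\mathcal A$, and their inverses and products are intertwiners. Also, an $\Omega$-valued solution of (\ref{inter}) that vanishes at $+\infty$ or at $-\infty$ is zero.

\begin{lemma}\label{lem:exist}
In a dependent family there is an intertwiner between two members with different indices.
\end{lemma}

\begin{proof}
Pass to a minimal dependent subfamily. Let $\tilde x$ be the member given by Lemma \ref{lem:rel}(a). The other members $x^i$ form an independent family, which is non-empty by Lemma \ref{lem:rel}(c). Repeated substitution in Lemma \ref{lem:rel}(a) gives
\begin{equation}\label{expand}
\tilde\omega_l=\sum_i\sum_{l'\le l}Y^i_{ll'}\,\omega^i_{l'} .
\end{equation}
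Indeed, after $L$ steps the remainder is a combination of the $\tilde\omega_{l'}$ with $l'\le l-L$, and for large $L$ these do not contain any given $dW_n^\alpha$. Some $Y^i$ is non-zero. Apply $D$ to (\ref{expand}). By Lemma \ref{lem:rel}(b), arrays bounded above are determined by their sums, so each $Y^i$ satisfies (\ref{inter}).

Next apply $\partial$ to the coefficients of the $dW_n^\alpha$ in (\ref{expand}):
\[
\sum_{i,l'}(\partial Y^i_{ll'})\,\omega^i_{l'}=\partial\tilde\omega_l-\sum_{i,l'}Y^i_{ll'}\,\partial\omega^i_{l'} .
\]
Only finitely many of the forms $\partial\tilde\omega_l$, $\partial\omega^i_{l'}$ are non-zero. Hence, as $l$ varies, the arrays $(\partial Y^i_{ll'})_{i,l'}$ span a finite-dimensional space. The upper ends of the non-zero ones therefore lie in some interval $[-l_0,l_0]$. It follows that $\partial Y^i_{ll'}=0$ if $l<-l_0$ or $l'>l_0$. So $dY^i$ vanishes at both $\pm\infty$.
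\end{proof}

\begin{lemma}\label{lem:spec}
Suppose there is an intertwiner from $x$ to $\tilde x$. Then $q=\tilde c/c$ is constant, and there is a series $\chi=\lambda/q+O(1)$ in $\C((\lambda^{-1}))$ such that $\tilde\theta(\chi(\lambda))=\theta(\lambda)$.
\end{lemma}

\begin{proof}
\emph{Step 1: squared eigenfunctions.} Put $\mu_n=r_{n+1}-a_n/r_n$. By (\ref{ric}),
\begin{equation}\label{cons}
D\log r_n=c\Bigl(\frac{a_{n-1}}{r_{n-1}}-\frac{a_n}{r_n}\Bigr),\qquad
D\log\frac{r_n^2}{a_n}=c\,(\mu_n-\mu_{n-1}).
\end{equation}
Introduce a symbol $\epsilon_0$ of degree $0$, with $D\epsilon_0=c\mu_0\epsilon_0$. Define $\epsilon_n\in F((\lambda^{-1}))\epsilon_0$ by $\epsilon_n=(r_n^2/a_n)\epsilon_{n-1}$. Then (\ref{cons}) gives
\[
D\epsilon_n=c\,\mu_n\epsilon_n,\qquad D(r_n\epsilon_{n-1})=c\,a_n(\epsilon_n-\epsilon_{n-1}).
\]
Hence the sequence
\[
y_{2n-1}=\epsilon_n-\epsilon_{n-1},\qquad y_{2n}=\mu_n\epsilon_n=r_{n+1}\epsilon_n-r_n\epsilon_{n-1}
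\]
satisfies $Dy=Ay$. Since $\deg y_l=l+1$, every sequence $(z_l)$ in $F((\lambda^{-1}))\epsilon_0$ with $\deg z_l-l$ bounded above equals $Xy$ for a unique $X\in\mathcal A$. The same holds with coefficients in $\Omega$.

Define $\Lambda\in\mathcal A$ by $\Lambda y=\lambda y$. It has order $1$ and satisfies $D\Lambda=[A,\Lambda]$. Since $Dy_l=(c\lambda+O(1))y_l$, the matrix $A-c\Lambda$ has order at most $0$.

\emph{Step 2: intertwiners preserve $\theta(\Lambda)$.} Extend $d$ to the $\epsilon_n$ in two ways:
\[
d^-\epsilon_n=\epsilon_n\sum_{j\le n}d\log\frac{r_j^2}{a_j},\qquad
d^+\epsilon_n=-\epsilon_n\sum_{j>n}d\log\frac{r_j^2}{a_j}.
\]
Both extensions respect the recursion for $\epsilon_n$, and both commute with $D$ by (\ref{cons}). Define $\Xi^\pm$ by $d^\pm y=\Xi^\pm y$. In $d^\pm y_l/y_l$, the coefficient of any $\lambda^{-j}dW_n^\alpha$ is eventually zero as $l\to\pm\infty$. So $\Xi^\pm$ vanishes at $\pm\infty$. From the definitions, and by applying $d^\pm$ to $Dy=Ay$ and to $\Lambda y=\lambda y$, we obtain
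\[
\Xi^--\Xi^+=\theta(\Lambda),\qquad D\Xi^\pm=[A,\Xi^\pm]+dA,\qquad d\Lambda=[\Xi^\pm,\Lambda].
\]
In particular, $\Lambda$ is an intertwiner from $x$ to itself. If $Y$ is an intertwiner from $x$ to $\tilde x$, then $dY+Y\Xi^\pm-\tilde\Xi^\pm Y$ solves (\ref{inter}) and vanishes at $\pm\infty$, so it is zero. Subtracting the two identities gives
\begin{equation}\label{conj}
\tilde\theta(\tilde\Lambda)\,Y=Y\,\theta(\Lambda).
\end{equation}

\emph{Step 3: every intertwiner $X$ from $x$ to itself lies in $\C((\Lambda^{-1}))$.} After multiplication by a power of $\Lambda$, we may assume that $X$ has order $0$. By (\ref{top}), its diagonal entries all equal one element $f\in F$. Since $dX$ vanishes at infinity, $f$ depends on $t$ alone. We have $[A,X]=DX$, and a commutator of matrices of order at most $0$ has negative order. Hence, up to terms of lower order,
\[
[\Lambda,X]=f'/c,\qquad [\Lambda^{-j},X]=-j\,(f'/c)\,\Lambda^{-j-1}.
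\]
Take the least $j\ge1$ with $\theta_j\ne0$, which exists by Lemma \ref{lem:Gamma}(d). By (\ref{conj}), $[\theta(\Lambda),X]=0$, and the terms of order $-j-1$ give $f'=0$. Thus $f\in\C$, and $X-f$ is zero or an intertwiner of lower order. Iteration proves the claim.

\emph{Step 4.} By Step 3, $Y^{-1}\tilde\Lambda Y=\chi(\Lambda)$ with $\chi\in\C((\lambda^{-1}))$. The terms of order $1$ in $Y^{-1}\tilde AY=A+Y^{-1}DY$ give $\tilde c\,\chi=c\lambda+O(1)$. So $\tilde c/c$ is constant. Finally, (\ref{conj}) gives $\tilde\theta(\chi(\lambda))=\theta(\lambda)$.
\end{proof}

For reductions of equal speed, write $x\sim\tilde x$ if there is $M\in GL_2(F(\lambda))$ such that
\begin{equation}\label{equiv}
\tilde r_0=M\cdot r_0,\qquad\tilde s_0=M\cdot s_0,
\end{equation}
where $M$ acts as a M\"obius transformation. By Lemma \ref{lem:trans}(a), $M$ is unique up to a scalar factor. The same equations hold at site $n$ with the matrix $\tilde P_nMP_n^{-1}$. The Riccati series of $\tau x$ are $\sigma r_{n-1}$ and $\sigma s_{n-1}$. Those of $x^{q,p}$ are $q\,r_n((\lambda-p)/q)$ and $q\,s_n((\lambda-p)/q)$. Hence the equivalence relation $\sim$ is preserved by $\tau^{\pm1}$ and by $x\mapsto x^{q,p}$.

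\begin{lemma}\label{lem:equiv}
Under the hypothesis of Lemma \ref{lem:spec}, $x\sim\tilde x^{q,p}$ for some $p\in\C$.
\end{lemma}

\begin{proof}
In this proof, all objects with a tilde are evaluated at $\chi(\lambda)$. By Lemmas \ref{lem:spec} and \ref{lem:Gamma}(a),
\begin{equation}\label{trace}
\tr\bigl(\tilde R_0\tilde\Gamma(\xi)\bigr)=\tr\bigl(R_0\Gamma(\xi)\bigr)\quad\text{for all }\xi .
\end{equation}
Choose three fields $\xi$ for which the $\tilde\Gamma(\xi)$ form a basis. Then (\ref{trace}) gives $\tilde R_0=B(R_0)$, where $B$ is a linear map of $\sltwo$ defined over $F(\lambda,\chi)\subset\mathcal K$.

Since $\det B(R_0)=-1=\det R_0$, Lemma \ref{lem:trans}(b) shows that $B$ preserves the determinant, and hence the trace form. Equation (\ref{trace}) is now a linear condition on $R_0$, and the same lemma gives $\tilde\Gamma(\xi)=B(\Gamma(\xi))$ for all $\xi$. Therefore
\[
\tr\bigl(\tilde\Gamma(\xi)\tilde\Gamma(\xi')\bigr)=\tr\bigl(\Gamma(\xi)\Gamma(\xi')\bigr).
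\]
By Lemma \ref{lem:Gamma}(c), $F(\chi)=F(\lambda)$. So $\chi$ is a M\"obius function with a pole at infinity, that is, $\chi=(\lambda-p)/q$.

The special orthogonal group of $(\sltwo,\det)$ is $PGL_2$, acting by conjugation. Hence $B(X)=\pm MXM^{-1}$ for some $M\in GL_2(F(\lambda))$. The minus sign would give $\tilde r_0=M\cdot s_0$. This is impossible, because a suitable $\partial$ far to the right kills $\tilde r_0$ and $M$ but not $s_0$. So $\tilde r_0=M\cdot r_0$ and $\tilde s_0=M\cdot s_0$. Multiplying these equations by $q$ gives the result.
\end{proof}

\section{Darboux Transformations}

In the next lemma the reductions have speed $1$. Given $x\sim\tilde x$, let $M_n$ be a scalar multiple of $\tilde P_nMP_n^{-1}$ whose entries are coprime polynomials in $\lambda$, scaled so that one of their coefficients is $1$. Let $\delta(x,\tilde x)$ be the monic polynomial proportional to $\det M_n$. It does not depend on $n$, because $P_n,\tilde P_n\in GL_2(F[\lambda])$.

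\begin{lemma}\label{lem:fact}
Let $x\sim\tilde x$ and $\delta=\delta(x,\tilde x)$.
\begin{enumerate}
\item[(a)] The polynomial $\delta$ has constant coefficients.
\item[(b)] If $\delta(\kappa)=0$, then $x$ has a Darboux transform $x'\sim x$ at $\kappa$, with $\delta(x,x')=\lambda-\kappa$ and $\delta(x',\tilde x)=\delta/(\lambda-\kappa)$.
\item[(c)] If $\delta=1$, there is an integer $e$ such that $\tilde x_n=x_{n+e}$ for all $n$.
\item[(d)] The polynomial $\delta$ divides a non-zero $\Delta_x\in F[\lambda]$ that depends only on $x$. If $x$ is pointwise, one can take $\Delta_x=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $k$ be a range for both reductions, and let $\partial=\partial/\partial W_i^\alpha$ with $|i-n|>k$. Then $\partial$ kills either $r_n$ and $\tilde r_n$, or $s_n$ and $\tilde s_n$. So $M_n^{-1}\partial M_n$ has $(r_n,1)^T$ or $(s_n,1)^T$ as an eigenvector, and by Lemma \ref{lem:trans}(a) it is a scalar. This scalar is a polynomial because the entries of $M_n$ are coprime. It lies in $F$ by comparison of degrees, and it is zero by our scaling. Thus the coefficients of $M_n$ lie in $F_{[n-k,n+k]}$. Those of $\delta$ lie in all these fields, so they depend on $t$ alone.

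Since $r_n$ and $\tilde r_n$ satisfy (\ref{ric t}), the vector $(r_n,1)^T$ is an eigenvector of the matrix $M_n^{-1}(DM_n-\tilde U_nM_n+M_nU_n)$. As before, it follows that
\begin{equation}\label{DM}
DM_n=\tilde U_nM_n-M_nU_n+\gamma_nM_n,\qquad\gamma_n\in F[\lambda].
\end{equation}
Hence $\delta$ divides $D\delta$. As $\delta$ is monic, $D\delta=0$.

(b) The kernel of $M_n(\kappa)$ is a line. The matrix $T_n(\kappa)$ maps it to the kernel of $M_{n+1}(\kappa)$, and by (\ref{DM}) it is invariant under $D-U_n(\kappa)$. Neither coordinate axis is invariant under this operator. So the kernel is spanned by $(w_n,1)^T$, where $w_n\ne0$ is local and solves (\ref{ric}) at $\lambda=\kappa$.

Put $f_{2n-1}=-w_n$ and $f_{2n}=-a_n/w_n$. Then (\ref{ric}) and (\ref{toda D}) give (\ref{volterra}) and (\ref{miura1}). Define $x'$ by (\ref{miura2}), and put
\[
C_n=\begin{pmatrix}\lambda-\kappa-f_{2n}&-a_n\\1&f_{2n-1}\end{pmatrix},\qquad\det C_n=f_{2n-1}(\lambda-\kappa).
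\]
Multiplication shows that $T_n'C_n=C_{n+1}T_n$. Also $C_n\cdot r_n=\lambda+O(1)$ and $C_n\cdot s_n=O(\lambda^{-1})$. By uniqueness these series are $r'_n$ and $s'_n$, so $x\sim x'$ with matrix $C_0$. Since $C_0(\kappa)$ and $M_0(\kappa)$ have the same kernel, $M_0C_0^{-1}$ is polynomial. Its entries are coprime because those of $M_0$ are.

(c) Let $\psi_n$ be the first row of $P_n$. Then $\psi_0=(1,0)$, $\psi_{-1}=(0,1)$ and
\begin{equation}\label{rec}
\lambda\psi_n=\psi_{n+1}+b_n\psi_n+a_n\psi_{n-1}.
\end{equation}
The products of $\psi_n$ with $(r_0,1)^T$ and $(s_0,1)^T$ have degrees $n+1$ and $-n-1$. It follows that the $\psi_n$ form an $F$-basis of $F[\lambda]^2$. As $\delta=1$, the rows $\tilde\psi_nM_0$ form another basis. By (\ref{equiv}), their products with the same two vectors have degrees $n+e+1$ and $-n-e'-1$, where $e$ and $e'$ do not depend on $n$. So the expansion of $\tilde\psi_nM_0$ in the first basis has highest index $n+e$ and lowest index $n+e'$.

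In every non-zero combination of these rows, the extreme indices then differ by at least $e-e'$. Since $\psi_0$ is such a combination, $e=e'$. Thus $\tilde\psi_nM_0=\beta_n\psi_{n+e}$ with $0\ne\beta_n\in F$. Comparing the recurrences (\ref{rec}) for $x$ and $\tilde x$ gives $\beta_{n+1}=\beta_n$ and $\tilde x_n=x_{n+e}$.

(d) Given $\xi$, take $L$ large and put $Q=P_LP_{-L}^{-1}$. The traceless part of $Q^{-1}\xi(Q)$ is $P_{-L}\Gamma(\xi)P_{-L}^{-1}$. The matrix $\tilde Q$ is a scalar multiple of $M_LQM_{-L}^{-1}$, and $\xi$ kills $M_{\pm L}$ by the proof of (a). Therefore
\[
M_0\Gamma(\xi)M_0^{-1}=\tilde\Gamma(\xi),
\]
which is polynomial in $\lambda$. By Lemma \ref{lem:Gamma}(b), there is $\Delta_x\ne0$ such that the $F[\lambda]$-span of the $\Gamma(\xi)$ contains $\Delta_x\,\sltwo(F[\lambda])$. Hence all the matrices $\Delta_xM_0E_{ij}M_0^{-1}$ are polynomial. This says that $\delta$ divides $\Delta_x$ times the product of any two entries of $M_0$. Those products are coprime, so $\delta$ divides $\Delta_x$.

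If $x$ is pointwise, then $\omega_{2n}$ and $\omega_{2n+1}$ involve only the $dW_n^\alpha$, and they are linearly independent by Lemma \ref{lem:rel}(c). By (\ref{Gamma}), every $\Gamma_l$ is then of the form $\Gamma(\xi)$. Since $\Gamma_0=E_{21}/a_0$, $\Gamma_{-1}=E_{22}-\frac12$ and $\Gamma_{-2}=-E_{12}$, we can take $\Delta_x=1$.
\end{proof}

We need two standard facts about trees \cite[Ch.~II, \S1.1 and Ch.~I, \S2.2]{serre}.
\begin{itemize}
\item Let $\mathcal O$ be a discrete valuation ring. The homothety classes of $\mathcal O$-lattices in the plane over its fraction field are the vertices of a tree. If a non-singular matrix $M$ has entries in $\mathcal O$, one of which is a unit, then the distance between the classes of $\mathcal O^2$ and $M^{-1}\mathcal O^2$ is the valuation of $\det M$.
\item A non-empty tree of finite diameter has a centre. It is a vertex or an edge, and every automorphism preserves it.
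\end{itemize}

\begin{proof}[Proof of Proposition \ref{main}]
For $0\le j\le\lfloor m/2\rfloor$, the reduction $\tau^jx$ has speed $(\varphi^j)'$. By Lemma \ref{lem:rel}(d), these reductions form a dependent family. By Lemma \ref{lem:exist} and the invertibility of intertwiners, there is an intertwiner from $\tau^ix$ to $\tau^{i+N}x$ for some $i$ and some $1\le N\le m/2$. Lemma \ref{lem:equiv} gives $\tau^ix\sim(\tau^{i+N}x)^{q,p}$. Applying $\tau^{-i}$ and comparing speeds, we find $(\varphi^N)'=q$ and $x\sim gx$. This proves (1).

Let $\mathcal C$ be the equivalence class of $x$. Since $g^{\pm1}$ preserve $\sim$, the map $g$ is a bijection of $\mathcal C$. For $\kappa\in\C$, let $\mathcal O_\kappa$ be the localization of $F[\lambda]$ at $\lambda=\kappa$. If $x'\in\mathcal C$ is related to $x$ by the matrix $M$ in (\ref{equiv}), let $\pi_\kappa(x')$ be the class of the lattice $M^{-1}\mathcal O_\kappa^2$. The distance $d_\kappa(x',x'')$ between $\pi_\kappa(x')$ and $\pi_\kappa(x'')$ is then the multiplicity of $\kappa$ as a zero of $\delta(x',x'')$.

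The set $\mathcal S_\kappa=\pi_\kappa(\mathcal C)$ is connected by Lemma \ref{lem:fact}(b), and bounded by Lemma \ref{lem:fact}(d). So it is a tree of finite diameter. Let $\Sigma$ be the set of $\kappa$ for which it has more than one vertex. Each such $\kappa$ is a zero of $\Delta_x$, so $\Sigma$ is finite. The action of $g$ on the Riccati series, together with Lemma \ref{lem:fact}(a), gives
\[
d_{q\kappa+p}(gx',gx'')=d_\kappa(x',x'').
\]
Thus $\kappa\mapsto q\kappa+p$ permutes $\Sigma$. Since $q>0$, every periodic point of this map is fixed. Hence $q\kappa+p=\kappa$ for $\kappa\in\Sigma$, and $g$ induces an automorphism of $\mathcal S_\kappa$. It preserves the centre, so $g^2$ fixes a vertex $o_\kappa\in\mathcal S_\kappa$.

A Darboux transformation at $\kappa$ from Lemma \ref{lem:fact}(b) does not change $\pi_{\kappa'}$ for $\kappa'\ne\kappa$. Treating the points of $\Sigma$ in turn, we can therefore pass from $x$, by finitely many Darboux transformations at points of $\Sigma$, to a reduction $\hat x$ with $\pi_\kappa(\hat x)=o_\kappa$ for all $\kappa\in\Sigma$. Then $\delta(\hat x,g^2\hat x)=1$, and Lemma \ref{lem:fact}(c) gives $(g^2\hat x)_n=\hat x_{n+e}$.

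We claim that $e=0$. Let $k$ be a range of $\hat x$. The map $g$ preserves the range and commutes with shifts in $n$. Hence $\hat x_{je}=(g^{2j}\hat x)_0$ has components in $F_{[-k,k]}$ for every $j$. If $e\ne0$, then for large $j$ these components depend on $t$ alone, contrary to Lemma \ref{lem:rel}(c). So $g^2\hat x=\hat x$. Reversing the Darboux transformations, and replacing $\hat x$ by a suitable shift, we obtain (2).

In both cases of (3), the set $\Sigma$ is empty: either $\Delta_x=1$, or $\kappa\mapsto\kappa+p$ has no fixed point. So $\delta(x,gx)=1$, and the argument of the previous paragraph gives $gx=x$.

For the converse, put $a_{n+1}=W_n^{2n+1}$ and $b_n=W_n^{2n+2}$ for $0\le n<N$, where the superscripts label components. Extend to all $n$ by the rule $gx=x$. The equations (\ref{toda D}) for these $2N$ quantities define the first $2N$ components of $K$, and we set the others to zero. The remaining equations (\ref{toda D}) follow from $D\sigma^N=q\,\sigma^ND$.
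\end{proof}

\section{Non-classical Reductions}

The Darboux transformations in Proposition \ref{main} cannot be omitted, even when $m=2$.

\begin{proposition}
Let $\varphi(t)=qt+h$ with $q>0$. The formulae
\begin{subequations}\label{new}
\begin{align}
a_n&=\frac{q^{2n}H_\eta^2}{(1+H-\hd)(1+\hu-H)}\cdot\frac{(n-1+\hd)(n+1+\hu)}{(n+H)^2},\\
b_n&=-\frac{q^n}{1+\hu-H}\left(H_\eta\,\frac{n+1+\hu}{n+H}+q\,\overline{H_\eta}\,\frac{n+H}{n+1+\hu}\right),
\end{align}
\end{subequations}
where $\overline{H_\eta}=H'(\varphi(\eta))$, define a reduction of the Toda equation to
\begin{equation}\label{new eq}
H_{\eta\eta}=H_\eta^2\left(\frac1{1+H-\hd}-\frac1{1+\hu-H}\right),
\end{equation}
with $W=(H,H_\eta)$. It is not invariant under (\ref{g}) for any $N\ge1$ and any $p$.
\end{proposition}

\begin{proof}
We use the known Toda-type lattice (see \cite{y})
\begin{equation}\label{z}
\ddot z_n=\dot z_n^2\left(\frac1{z_n-z_{n-1}}-\frac1{z_{n+1}-z_n}\right).
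\end{equation}
Logarithmic differentiation shows that
\[
f_{2n-1}=\frac{\dot z_n}{z_{n-1}-z_n},\qquad f_{2n}=\frac{\dot z_n}{z_n-z_{n+1}}
\]
satisfy (\ref{volterra}). Equation (\ref{z}) is invariant under $z_n\mapsto1/z_n$, since after division by $\dot z_n$ each side changes by $-2\dot z_n/z_n$.

Equation (\ref{new eq}) says that $\zeta_n=n+H(\varphi^n(t))$ solves (\ref{z}). Hence so does $z_n=1/\zeta_n$, and (\ref{miura1}) with $\kappa=0$ gives (\ref{new}). Write $H_n$ for the first component of $W_n$. The function $a_n$ has a pole along $H_n=-n$, whereas $\sigma^N(a_{n-N})$ has none there for $N\ge1$. So the reduction is not invariant.
\end{proof}

The Darboux transform (\ref{miura2}) of this reduction is
\[
a_n'=\frac{\dot z_n\dot z_{n+1}}{(z_{n+1}-z_n)^2},\qquad
b_n'=-\frac{\dot z_{n+1}(z_{n+2}-z_n)}{(z_{n+1}-z_n)(z_{n+2}-z_{n+1})}.
\]
These expressions do not change when $z_n$ is replaced by $\zeta_n$. So $x'$ is invariant with $N=1$ and $p=0$, in agreement with Proposition \ref{main}.

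\begin{remark}
The reduction produces solutions that (\ref{joshi}) does not. Take $\beta>0$, $q=1$ and $h=\beta/\sinh\beta$. Put $\gamma=\frac12\coth(\beta/2)$ and $\vartheta=\eta\sinh\beta=\beta n+t\sinh\beta$. Then
\[
H=\frac{\eta-\gamma\tanh\vartheta}{1-h}
\]
solves (\ref{new eq}). To see this, put $Z_n=(1-h)\zeta_n=n+t-\gamma\tanh\vartheta$. Equation (\ref{z}) for $Z_n$ follows from
\[
\dot Z_n=\frac{\sinh(\vartheta-\beta/2)\sinh(\vartheta+\beta/2)}{\cosh^2\vartheta},\qquad
\frac1{Z_{n+1}-Z_n}=1+\frac{\cosh^2(\beta/2)}{\sinh^2(\vartheta+\beta/2)}.
\]
The corresponding solution of the Toda equation has
\[
a_n=\frac{V_{n-1}V_{n+1}}{V_n^2},\qquad V_n=(n+t)\cosh\vartheta-\gamma\sinh\vartheta .
\]
It describes a soliton and a rational pole that move with different speeds.

Suppose that it satisfied (\ref{inv}) with parameters $N$, $q'$, $h'$. Since $a_n\to1$ as $|t|\to\infty$, we would have $q'=1$. Then $a_n(t)$ would equal the limit of $a_{n+jN}(t-jh')$ as $j\to\infty$. That limit is $1$, a single soliton, or a rational function of $t$. But $a_n$ is none of these, because as $t\to\pm\infty$ it is exponentially close to the two different functions $1-(n+t\mp\gamma)^{-2}$.
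\end{remark}

\section{Concluding Remarks}

For a pointwise ansatz, with any number of unknowns, the direct method gives only the reductions of the Toda equation by point symmetries. Once shifts and derivatives are admitted it gives more, and all the additional reductions arise by Darboux transformations. Their parameters must be fixed by the action $\lambda\mapsto q\lambda+p$ of the symmetry on the spectral plane. In particular, there are none when this action is a non-trivial translation, as it is for (\ref{joshi}) with $c_0=0$, $p_0\ne0$ and non-zero delay.

Our hypotheses are that the data are analytic, that the delay is increasing, that the range of the ansatz is bounded in $n$, and that the reduced system is solved for its derivative. Reduced systems of neutral type, in which derivatives occur at several shifted arguments, are not covered. Neither are the higher flows studied in \cite{js}. Their linearizations are not tridiagonal, so Lemma \ref{lem:rel} would need a replacement.

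\end{document}
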